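\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\newtheorem{claim}{Claim}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{$A$-trails in $3$-connected plane eulerian graphs of maximum degree six, and a new partial solution of Fleischner's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

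\begin{document}
\maketitle

\begin{abstract}
Fleischner conjectured that every simple $4$-connected plane eulerian graph has an $A$-trail. For maximum degree four this is contained in a theorem of Kotzig (1968), and for triangulations it follows from the recent proof of Barnette's Conjecture. We prove it for maximum degree six, with no restriction on the faces. In this case $3$-connectedness suffices, whereas $2$-connectedness does not. We also prove the conjecture for a class of graphs of unbounded degree. Both results come from an existence theorem for spanning hypertrees in planar linear hypergraphs. They yield hamiltonian cycles through a prescribed perfect matching in plane cubic graphs with a facial $2$-factor, and these cycles can be found in polynomial time. The general conjecture remains open.\\
\\
{\bf Keywords:} $A$-trail; eulerian plane graph; Fleischner's Conjecture; Barnette's Conjecture; spanning tree of faces; matroid parity.
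\end{abstract}

\section{Introduction and Preliminary Discussion}

Tutte showed that $3$-connected planar cubic graphs need not be hamiltonian,~\cite{Tutte1946}, and that $4$-connected planar graphs always are,~\cite{Tutte1956}. Barnette conjectured that $3$-connected planar cubic graphs are hamiltonian if they are bipartite,~\cite{Barnette}. This was proved in $2026$ by OpenAI,~\cite{OpenAI}; see~\cite{Li} for an exposition. The proof is a cancellation argument, and it does not provide an efficient algorithm.

One of the main earlier approaches to Barnette's Conjecture runs through eulerian graphs. If a plane cubic graph $G$ has a facial $2$-factor $\cQ$ whose faces are even, then $G/\cQ$ is eulerian. The hamiltonian cycles of $G$ containing all edges outside $\cQ$ correspond to the $A$-trails of $G/\cQ$, that is, to the eulerian trails which always turn sharply left or sharply right. This theory is developed in~\cite[Chapter VI]{Fleischner}. Bagheri Gh., Feder, Fleischner and Subi extended it to (quasi) spanning trees of faces and obtained hamiltonian cycles in leapfrog extensions,~\cite{BFFS}.

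Kotzig proved that every connected $4$-regular plane graph has an $A$-trail,~\cite{Kotzig}, and $A$-trails also exist in simple $2$-connected outerplane eulerian graphs (see~\cite{AFR}). On the other hand, there are $3$-connected plane eulerian graphs without an $A$-trail, and the existence problem is NP-complete for $3$-connected graphs,~\cite{AF}. The expected analogue of Tutte's theorem is the following.

\medskip\noindent
{\bf Fleischner's Conjecture}~(see~\cite[Chapter VI]{Fleischner})
{\it Every simple $4$-connected plane eulerian graph has an $A$-trail.}

\medskip
In~\cite{BFFS} this is recorded as unsolved even for triangulations. That case now follows from~\cite{OpenAI}, since Barnette's Conjecture is equivalent to the existence of $A$-trails in simple $3$-connected eulerian triangulations,~\cite{Fleischner}. The equivalence does not extend to graphs with larger faces: Barnette's theorem makes the truncation of such a graph hamiltonian, but an $A$-trail requires a hamiltonian cycle containing a prescribed perfect matching.

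Our main result (Theorem~\ref{TH:main}) is that

\medskip
$\bullet$ {\it every simple $3$-connected plane eulerian graph of maximum degree at most six has an $A$-trail, and one can be found in polynomial time.}

\medskip\noindent
Theorem~\ref{TH:big} admits vertices of arbitrary degree under two local conditions. We do not prove Fleischner's Conjecture in full.

Matroid parity was used in~\cite{Feder,BFFS2} to {\it decide} whether certain spanning trees of faces exist. The existence proofs in~\cite{BFFS,Feder} contract triangles one at a time, and they need all faces outside $\cQ$ to be quadrilaterals or hexagons. Here those faces are arbitrary. Instead of contracting, we show by discharging that the obstruction in Lov\'asz's min-max theorem cannot occur. Earlier results in the same spirit are the theorem of Payan and Sakarovitch,~\cite{Payan}, and Nebesk\'y's characterization of upper embeddable graphs,~\cite{Nebesky}.

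For terminology not defined here we refer to~\cite{Bondy}.

\begin{remark}\label{REM:1}
{\rm The faces of a plane eulerian graph $H$ can be colored black and white so that every edge lies on one face of each color. We fix such a coloring and denote the set of black faces by $\cB$. If $H$ is simple and $3$-connected, then two faces with two common vertices have a common edge. Hence two black faces have at most one vertex in common.}
\end{remark}

We need the following definitions.

\begin{definition}
An eulerian trail of a plane graph is an {\sf $A$-trail} if, whenever it passes through a vertex $v$, the two edges used are consecutive in the cyclic order at $v$.
\end{definition}

\begin{definition}
A {\sf hypergraph} $\cH=(N,\cE)$ consists of a set $N$ of {\sf nodes} and a family $\cE$ of subsets of $N$, the {\sf hyperedges}. Hyperedges of size two and three are called {\sf $2$-edges} and {\sf triples}. The {\sf incidence graph} $I(\cH)$ is the bipartite graph on $N\cup\cE$ in which every hyperedge is joined to its nodes. We call $\cH$ {\sf planar} if $I(\cH)$ is planar, and {\sf linear} if any two hyperedges have at most one common node. A set $\mathcal{T}\subseteq\cE$ is a {\sf spanning hypertree} if $N\cup\mathcal{T}$ induces a tree in $I(\cH)$.
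\end{definition}

\begin{definition}
Let $\cP$ be a partition of $N$ into {\sf classes}, and let $A\subseteq\cE$. Identify each class to a single point. The set $A$ then splits into connected subsets, its {\sf $\cP$-components}. The {\sf rank} $r_{\cP}(A)$ is the sum, over the $\cP$-components, of the number of classes met minus one. The same notation is used for sets of edges of a graph.
\end{definition}

Thus $r_\cP$ is the rank function of a cycle matroid, once every triple is replaced by a path of length two. In particular it is submodular.

\begin{definition}
Let $H$ be a $2$-connected plane eulerian graph and $U\subseteq V(H)$. For $v\in V(H)$ let $\cB(v)$ be the set of the $\frac12\deg(v)$ black faces containing $v$. We denote by $\cH(U)$ the hypergraph with node set $\cB$ and hyperedges $\cB(v)$, $v\in U$. Its incidence graph is the {\sf restricted radial graph} $\cR(U,\cB)$, which is a plane graph.
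\end{definition}

We use two known results. The first is the min-max theorem for graphic matroid parity.

\begin{oldtheorem}~$(${\rm\cite{Lovasz}; see also~\cite{Dress,Szigeti}}$)$\label{TH:Lovasz}
Let $\Gamma$ be a graph on $n$ vertices, parallel edges allowed, whose edge set is partitioned into pairs. The maximum number of pairs whose union is a forest equals the minimum of
$$n-|\cP|+\sum_{j}\Big\lfloor \frac{r_\cP(L_j)}{2}\Big\rfloor$$
over all partitions $\cP$ of $V(\Gamma)$ and all partitions $\{L_j\}$ of the set of pairs, where $r_\cP(L_j)$ is the rank of the union of the pairs in $L_j$. A maximum forest of pairs can be found in polynomial time.
\end{oldtheorem}

\begin{oldtheorem}~$(${\rm see~\cite[Chapter VI]{Fleischner} and~\cite{BFFS}}$)$\label{TH:tree}
A $2$-connected plane eulerian graph $H$ has an $A$-trail if and only if $\cR(U,\cB)$ is a tree for some $U\subseteq V(H)$.
\end{oldtheorem}

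We recall the short argument.

\medskip
\begin{proof}
At each vertex, an $A$-trail pairs the edges either along all white angles or along all black angles. Make such a choice at every vertex, and let $U$ be the set of vertices where the white angles are chosen. The resulting closed trails are the boundary curves of the region obtained by joining the black faces at the vertices of $U$ and separating them at all other vertices. This region is a regular neighborhood of $\cR(U,\cB)$. It has exactly one boundary curve if and only if $\cR(U,\cB)$ is a tree.
\end{proof}

So we are looking for a spanning hypertree of $\cH(V(H))$. If the outer face is white, this is the same as a quasi spanning tree of faces, in the sense of~\cite{BFFS}, consisting of all black faces.

\section{$A$-trails from spanning hypertrees}

Up to the end of the proof of Theorem~\ref{TH:hypertree},

\medskip\noindent
{\it $\cH=(N,\cE)$ denotes a hypergraph with $n$ nodes, each of whose hyperedges is a $2$-edge or a triple, and $I=I(\cH)$.\hfill $(\bf H)$}

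\medskip
We first adapt Theorem~\ref{TH:Lovasz} to the presence of $2$-edges. An {\sf obstruction} in $\cH$ consists of a partition $\cP$ of $N$ and a partition $\cE=A_0\cup A_1\cup\dots\cup A_q$, where $q\ge 0$ and $A_0$ may be empty, such that
\begin{itemize}
\item $A_0$ contains all $2$-edges;
\item for $i\ge1$, the set $A_i$ has exactly one $\cP$-component, and $r_\cP(A_i)$ is odd;
\item the following inequality holds:
\begin{equation}\label{EQ:obs}
2(n-|\cP|)+r_\cP(A_0)+\sum_{i=1}^{q}\big(r_\cP(A_i)-1\big)\le n-2.
\end{equation}
\end{itemize}

\begin{lemma}\label{LE:obs}
Let $\cH$ be as in $(\bf H)$. If $\cH$ has no obstruction, then it has a spanning hypertree, which can be found in polynomial time.
\end{lemma}

\begin{proof}
If $n$ is odd, put $\cH'=\cH$. Otherwise obtain $\cH'$ by adding a new node $z$ and a $2$-edge joining $z$ to some node of $\cH$. The number $n'$ of nodes of $\cH'$ is odd.

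Define a graph $\Gamma$ on these nodes as follows. Every triple $\{a,b,c\}$ contributes a pair of edges $ab,bc$. Every two distinct $2$-edges contribute a pair consisting of a new copy of each. A spanning tree of $\Gamma$ which is a union of pairs contains at most one copy of each $2$-edge. It therefore gives a spanning hypertree of $\cH'$, and hence one of $\cH$. If such a tree exists, it is found in polynomial time by Theorem~\ref{TH:Lovasz}.

Suppose there is no such tree; we construct an obstruction. By Theorem~\ref{TH:Lovasz} there are partitions $\cP$ and $\{L_j\}$ with
$$2(n'-|\cP|)+\sum_j 2\lfloor r(L_j)/2\rfloor\le n'-3,$$
where $r=r_\cP$. Choose them with as few sets $L_j$ as possible. Call a $2$-edge {\sf proper} if it meets two classes. If two of the sets $L_j$ contain copies of the same proper $2$-edge, then the rank of their union is less than the sum of their ranks. Since $\lfloor (a+b-1)/2\rfloor\le\lfloor a/2\rfloor+\lfloor b/2\rfloor$, we could merge them. So all copies of a proper $2$-edge lie in one set. Any two $2$-edges have copies forming a pair, so this set is the same for all proper $2$-edges. Call it $L_0$, and put $L_0=\emptyset$ if $\Gamma$ contains no copy of a proper $2$-edge.

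Let $A_0$ consist of all $2$-edges of $\cH'$ and the triples represented in $L_0$. If $L_0\ne\emptyset$, then $r(A_0)=r(L_0)$. If $L_0=\emptyset$, then there is at most one proper $2$-edge, so $r(A_0)\le1$. In both cases $r(A_0)\le 2\lfloor r(L_0)/2\rfloor+1$.

Replace each of the other sets $L_j$ by the set of its triples, which has the same rank, and split this set into its $\cP$-components. This does not increase $\sum 2\lfloor r(L_j)/2\rfloor$. Move the components of even rank into $A_0$; then $r(A_0)$ grows by at most the sum of their ranks. Call the remaining components $A_1,\dots,A_q$. We obtain (\ref{EQ:obs}) for $\cH'$.

Finally, if $\cH'\ne\cH$, delete $z$ and its $2$-edge. If $\{z\}$ is a class, then $r(A_0)$ drops by one. Otherwise the first term of (\ref{EQ:obs}) drops by two and $r(A_0)$ does not increase. The other ranks are unchanged, so (\ref{EQ:obs}) holds for $\cH$.
\end{proof}

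\begin{lemma}\label{LE:six}
Let $J$ be a connected simple planar graph without cycles of length less than six, having at least four vertices of degree at least three. Then $J$ has at least six vertices of degree at most two.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu$ be the numbers of vertices of degree one and two. If $J$ is a tree, then $\lambda\ge 2+4$. Otherwise let $J'$ arise from $J$ by deleting the vertices of degree one. From $2|E(J)|\ge3|V(J)|-2\lambda-\mu$ we get $2|E(J')|\ge 3|V(J')|-\lambda-\mu$. As $J'$ is connected and contains a cycle, all its faces have length at least six, and Euler's formula gives $2|E(J')|\le3|V(J')|-6$. Hence $\lambda+\mu\ge6$.
\end{proof}

All our results on $A$-trails rest on the next theorem.

\begin{theorem}\label{TH:hypertree}
Let $\cH$ be as in $(\bf H)$. Suppose that $\cH$ is planar and linear, and that
\begin{description}
\item[$(a)$] every node lies in a $2$-edge or in at least three triples;
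\item[$(b)$] $I$ is connected, and it remains connected after the deletion of any one node, or of any one or two triples.
\end{description}
Then $\cH$ has a spanning hypertree, which can be found in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{LE:obs} it suffices to derive a contradiction from an obstruction $\cP,A_0,\dots,A_q$. Call $A_1,\dots,A_q$ the {\sf odd parts}, and their members the {\sf odd triples}. Call the $\cP$-components of $A_0$ the {\sf ordinary parts}. Every hyperedge lies in exactly one part, and every class is met by at most one ordinary part.

A node is {\sf inner} if it forms a class by itself and all hyperedges containing it lie in the same part. A class is {\sf outer} unless it consists of an inner node. For a part $P$, let $i(P)$ be the number of inner nodes and $k(P)$ the number of outer classes that it meets. Put $\varepsilon(P)=1$ if $P$ is odd, and $\varepsilon(P)=0$ otherwise. Then
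$$r_\cP(P)=i(P)+k(P)-1,\qquad n=\sum_P i(P)+\sum_X|X|,\qquad n-|\cP|=\sum_X(|X|-1),$$
where $X$ ranges over the outer classes. Thus (\ref{EQ:obs}) becomes
\begin{equation}\label{EQ:charge}
\sum_X\big(|X|-2\big)+\sum_P\big(k(P)-1-\varepsilon(P)\big)\le-2 .
\end{equation}
Suppose an ordinary part $P$ has $k(P)=0$. Since $I$ is connected, $P$ is then the only part and there is no outer class. The left side of (\ref{EQ:charge}) equals $-1$, a contradiction. So $k(P)\ge1$ for every ordinary part.

For every odd part $P$ with $i(P)\ge1$, consider the subgraph of $I$ induced by the triples and the inner nodes of $P$. Fix a component $D_P$ of this subgraph which contains an inner node. The nodes outside $D_P$ which lie in a triple of $D_P$ are its {\sf boundary nodes}. They belong to outer classes. Let $\ell(P,X)$ be the number of boundary nodes of $D_P$ in the class $X$.

\begin{claim}\label{CL:1}
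If $P$ is an odd part with $i(P)\ge1$, then $\sum_X\ell(P,X)\ge6$.
\end{claim}

Let $J$ be the subgraph of $I$ induced by $D_P$ and its boundary nodes. It is connected and planar, and by linearity it has no cycle of length less than six. Its triples have degree three. An inner node of $D_P$ lies in no $2$-edge, so by $(a)$ it has degree at least three in $J$. In particular $D_P$ has at least four vertices. By Lemma~\ref{LE:six}, $J$ has six vertices of degree at most two, and these are boundary nodes. This proves Claim~\ref{CL:1}.

\medskip
Give every outer class $X$ the charge $|X|-2$, and every part $P$ the charge $k(P)-1-\varepsilon(P)$. For every odd part $P$ and every outer class $X$ met by $P$, apply the following rules.
\begin{description}
\item[(R1)] If $X=\{x\}$, then $P$ sends $\frac13$ to $X$ if exactly one triple of $P$ contains $x$, and $\frac23$ otherwise.
\item[(R2)] If $|X|=2$ and some triple of $P$ has exactly one node in $X$, then $P$ sends $\frac13$ to $X$.
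\item[(R3)] If $i(P)=0$, then $X$ sends $\frac13$ to $P$ for each triple of $P$ having exactly two nodes in $X$.
\item[(R4)] If $i(P)\ge1$ and $\ell(P,X)\ge4$, then $X$ sends $\frac13(\ell(P,X)-3)$ to $P$.
\end{description}
If the charge of an outer class is now negative, we call its absolute value the {\sf deficit} of the class.

\begin{claim}\label{CL:2}
Let $X$ be an outer class with a deficit. Then $X$ is met by an ordinary part, and one of the following holds.
\begin{description}
\item[$(i)$] $|X|=1$, the deficit is $\frac23$, and exactly one odd triple meets $X$.
\item[$(ii)$] $|X|=1$, and the deficit is $\frac13$.
\item[$(iii)$] $|X|=2$, the deficit is $\frac13$, and exactly one odd triple meets $X$. This triple contains $X$.
\end{description}
\end{claim}

Suppose first that $|X|\ge3$. Form a graph on $X$ in which two nodes are joined if they lie in a triple for which $X$ pays under (R3). Let $e$ be the number of such triples. For each of the $p$ parts $P$ which $X$ pays under (R4), add a vertex joined to the $\ell(P,X)$ boundary nodes of $D_P$ in $X$. This graph is simple by linearity. It is a minor of $I$, because the subgraphs $D_P$ are connected, pairwise disjoint, and disjoint from $X$ and from the $e$ triples. Hence it is planar, and
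$$e+\sum_P\ell(P,X)\le3(|X|+p)-6,$$
the sum being taken over these $p$ parts. So $X$ sends at most $|X|-2$ in total, and it has no deficit.

Next let $X=\{x\}$. Its initial charge is $-1$, and it is met by at least two parts. Suppose all of them are odd. By $(a)$ at least three triples contain $x$, so $X$ receives at least $1$ under (R1). Thus a deficit implies that $X$ is met by an ordinary part and by at least one odd triple. Now $X$ receives $\frac13$ if there is exactly one such triple, and at least $\frac23$ otherwise. This gives $(i)$ or $(ii)$.

Finally let $|X|=2$. Its initial charge is $0$. At most one triple contains $X$, so $X$ sends at most $\frac13$. If it has a deficit, then an odd triple $t$ contains $X$ and nothing is received under (R2). Any other triple meeting $X$ has exactly one node in $X$, so it is not odd. By $(a)$ some hyperedge other than $t$ meets $X$, and it lies in an ordinary part. This gives $(iii)$ and proves Claim~\ref{CL:2}.

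\medskip
We now apply one more rule.
\begin{description}
\item[(R5)] The deficit of an outer class is paid by the ordinary part which meets it.
\end{description}
After this, no outer class has negative charge.

\begin{claim}\label{CL:3}
Every ordinary part $P$ has nonnegative final charge.
\end{claim}

The part $P$ starts with $k(P)-1$ and pays at most $\frac23$ to each outer class. This settles the case $k(P)\ge3$. In the other cases let $W\subseteq V(I)$ consist of the hyperedges of $P$ and all nodes in the classes met by $P$. Every edge of $I$ leaving $W$ joins a node of an outer class to an odd triple.

Let $k(P)=2$, and suppose $P$ pays more than $1$. Then both outer classes satisfy Claim~\ref{CL:2}$(i)$. Write them as $\{x\}$ and $\{x'\}$, and let $t$ and $t'$ be the corresponding odd triples, possibly equal. The triple $t$ has a node different from $x$ and $x'$, and this node is not in $W$. Deleting $t$ and $t'$ separates it from $W$, contrary to $(b)$.

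Let $k(P)=1$, and suppose $P$ pays something to its outer class $X$. If $X=\{x\}$, then deleting $x$ separates the hyperedges of $P$ from an odd triple containing $x$. If $|X|=2$, then deleting the triple in Claim~\ref{CL:2}$(iii)$ separates its third node from $W$. Both conclusions contradict $(b)$, and Claim~\ref{CL:3} follows.

\begin{claim}\label{CL:4}
Every odd part $P$ has nonnegative final charge.
\end{claim}

For an outer class $X$ met by $P$, let $c(X)$ be $1$, minus the amount $P$ sends to $X$, plus the amount $P$ receives from $X$. The final charge of $P$ is $\sum_X c(X)-2$, so we have to show that $\sum_Xc(X)\ge2$. By the rules,
\begin{equation}\label{EQ:c}
c(X)\ge\tfrac13\ \text{ if }|X|=1,\qquad c(X)\ge\tfrac23\ \text{ if }|X|=2,\qquad c(X)\ge1\ \text{ if }|X|\ge3 .
\end{equation}
Moreover, $c(\{x\})=\frac23$ if only one triple of $P$ contains $x$.

\medskip\noindent
{\bf Case 1.} $i(P)\ge1$.

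\smallskip
By (\ref{EQ:c}) and (R4) we have $c(X)\ge\frac13\ell(P,X)$ for every $X$. Claim~\ref{CL:1} gives $\sum_Xc(X)\ge2$.

\medskip\noindent
{\bf Case 2.} $i(P)=0$.

\smallskip
Here $k(P)=r_\cP(P)+1$ is even. If $k(P)\ge6$, then (\ref{EQ:c}) suffices.

\medskip\noindent
{\bf Subcase 2.1.} $k(P)=4$.

\smallskip
If one of the four classes has at least three nodes, then $\sum_X c(X)\ge1+3\cdot\frac13=2$. If at least two classes have $c(X)\ge\frac23$, then $\sum_Xc(X)\ge 2\cdot\frac23+2\cdot\frac13=2$. In the remaining case, $P$ covers at most five nodes, and at least three of them lie in two or more triples of $P$. But three triples of a linear hypergraph cover at least six nodes. So $P$ has at most two triples, and at most one node lies in both, a contradiction.

\medskip\noindent
{\bf Subcase 2.2.} $k(P)=2$.

\smallskip
Some triple $t\in P$ meets both classes. Name them $X$ and $Y$ so that $t$ has two nodes in $X$ and one in $Y$.

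Suppose $Y=\{y\}$, and let $j$ triples of $P$ contain $y$. Each of them has exactly two nodes in $X$, and no triple of $P$ has exactly one. Hence $c(X)\ge1+\frac j3$ and $c(Y)\ge1-\frac j3$, as required.

Suppose $|Y|\ge2$. Then $P$ receives $\frac13$ for $t$, and it sends at most $\frac13$ to each of $X$ and $Y$. So we are done unless it sends $\frac13$ to both. In that case $|X|=|Y|=2$, and linearity gives $P=\{t\}$. But then (R2) does not apply to $X$, a contradiction. This proves Claim~\ref{CL:4}.

\medskip
All final charges are nonnegative, while their sum is the left side of (\ref{EQ:charge}). This contradiction proves Theorem~\ref{TH:hypertree}.
\end{proof}

We return to plane graphs. The next lemma will be used to verify condition $(b)$.

\begin{lemma}\label{LE:conn}
Let $H$ be a simple $2$-connected plane eulerian graph, let $\cR=\cR(V(H),\cB)$, and let $Z\subseteq V(H)$ be a set which does not contain all vertices of any black face.
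\begin{description}
\item[$(i)$] If $H-Z$ is connected, then $\cR-Z$ is connected.
\item[$(ii)$] If $H-Z$ is $3$-edge-connected, then $\cR-Z-F$ is connected for every $F\in\cB$.
\end{description}
\end{lemma}

\begin{proof}
Every black face has a neighbor in $V(H)\setminus Z$, and the ends of every edge of $H$ have a common neighbor in $\cR$, namely the black face containing that edge. This proves $(i)$.

For $(ii)$ it suffices, for the same reasons, to show that $H-Z-E(F)$ is connected. The edges of $F$ which belong to $H-Z$ lie on a single face of $H-Z$. A minimal edge cut of a plane graph corresponds to a cycle of the dual, so it contains at most two edges of any face. As $H-Z$ is $3$-edge-connected, $E(F)$ contains no edge cut of $H-Z$.
\end{proof}

\begin{theorem}\label{TH:main}
Every simple $3$-connected plane eulerian graph $H$ of maximum degree at most six has an $A$-trail, and one can be found in polynomial time.
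\end{theorem}

\begin{proof}
All degrees are four or six, so $\cH(V(H))$ consists of $2$-edges and triples. It is planar, and it is linear by Remark~\ref{REM:1}. Every black face has at least three vertices, so $(a)$ holds. Condition $(b)$ follows from Lemma~\ref{LE:conn}$(i)$ with $|Z|\le2$ and from Lemma~\ref{LE:conn}$(ii)$ with $Z=\emptyset$. Now apply Theorems~\ref{TH:hypertree} and~\ref{TH:tree}.
\end{proof}

By~\cite{AF}, the degree bound cannot be omitted from Theorem~\ref{TH:main}. The connectivity cannot be lowered either.

\begin{example}
{\rm Let $M$ be the plane graph obtained from a triangle by tripling every edge. It is $6$-regular and has four faces of each color. A spanning hypertree consisting of triples has an odd number of nodes, so $M$ has no $A$-trail by Theorem~\ref{TH:tree}.

Replace every edge $xy$ of $M$ by a copy of the octahedron minus an edge $ab$, together with the edges $xa$ and $by$. The resulting plane graph $M'$ is simple, $2$-connected and eulerian, and it has maximum degree six. Each copy is attached by two edges only, so an eulerian trail of $M'$ traverses it in one piece. An $A$-trail of $M'$ would therefore give an $A$-trail of $M$. Hence $M'$ has none.}
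\end{example}

In $4$-connected graphs, Theorem~\ref{TH:hypertree} also allows vertices of large degree. Call a vertex {\sf big} if its degree is at least eight. Say that two distinct vertices {\sf see} each other if they lie on a common white face.

\begin{theorem}\label{TH:big}
Let $H$ be a simple $4$-connected plane eulerian graph with the following properties.
\begin{description}
\item[$(i)$] Every black face contains a vertex of degree four or at least three vertices of degree six.
\item[$(ii)$] No big vertex sees another big vertex, and no vertex of degree six sees two big vertices.
\end{description}
Then $H$ has an $A$-trail, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $S$ be the set of big vertices and $\cR=\cR(V(H),\cB)$. The hypergraph $\cH(V(H)\setminus S)$ consists of $2$-edges and triples, is planar and linear, and satisfies $(a)$ by $(i)$. Its incidence graph is $\cR-S$. By Theorems~\ref{TH:hypertree} and~\ref{TH:tree}, it remains to verify $(b)$.

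Let $s\in S$. Since $H-s$ is $3$-connected, Lemma~\ref{LE:conn} shows that $\cR-s$ is $2$-connected. So the face of $\cR-s$ containing $s$ is bounded by a cycle $C_s$, and $C_s$ passes through all members of $\cB(s)$. The faces of $\cR$ correspond to the white faces of $H$, hence every vertex of $H$ on $C_s$ sees $s$. By $(ii)$, the cycle $C_s$ contains no big vertex, and every vertex of degree six lies on at most one of the cycles $C_s$.

Let $Z$ consist of one black face, or of at most two vertices of degree six. At most one of the cycles $C_s$ contains two members of $Z$. If there is such a cycle $C_{s_0}$, put $Z'=Z\cup\{s_0\}$; otherwise put $Z'=Z$. By $(i)$, every black face has a vertex outside $Z'$. Since $H$ is $4$-connected, Lemma~\ref{LE:conn} shows that $\cR-Z'$ is connected.

Take a path in $\cR-Z'$ between two vertices of $\cR-S-Z$. If it passes through a big vertex $s$, then $C_s-Z$ is connected and contains both neighbors of $s$ on the path. So we may bypass $s$ along $C_s-Z$. Doing this for all big vertices on the path gives a walk in $\cR-S-Z$. Thus $\cR-S-Z$ is connected, which proves $(b)$.
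\end{proof}

We finally translate these results to cubic graphs with a facial $2$-factor.

\begin{corollary}\label{COR:cubic}
Let $G$ be a plane cubic graph with a facial $2$-factor $\cQ$. Suppose that all faces in $\cQ$ are quadrilaterals or hexagons and that $G/\cQ$ is simple and $3$-connected; or suppose that $G/\cQ$ satisfies the hypotheses of Theorem~$\ref{TH:big}$. Then $G$ has a hamiltonian cycle containing every edge outside $\cQ$, and such a cycle can be found in polynomial time.
\end{corollary}

\begin{proof}
By Theorem~\ref{TH:main} or~\ref{TH:big}, $G/\cQ$ has an $A$-trail. Whenever it passes through a vertex, the two edges used end in adjacent vertices of the corresponding face of $\cQ$. Insert the edge joining these two vertices. Every vertex of $G$ is incident with exactly one edge outside $\cQ$, so the resulting closed trail is a hamiltonian cycle.
\end{proof}

The graphs in Corollary~\ref{COR:cubic} are bipartite, and for the $3$-connected ones hamiltonicity alone follows from~\cite{OpenAI}. What the corollary adds is the algorithm, and the fact that a whole perfect matching can be prescribed.

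The method is limited by the fact that a big vertex gives a hyperedge with at least four nodes, to which Theorem~\ref{TH:Lovasz} does not apply. In Theorem~\ref{TH:big} we avoid this by fixing the transitions at all big vertices in advance. Fleischner's Conjecture remains open for maximum degree eight, and we do not know whether Theorem~\ref{TH:main} holds with eight in place of six.

\end{document}
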